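\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbE}{\mathbf{E}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Un}{\mathbf{U}(n)}
\newcommand{\Gam}{\Gamma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\Reps}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\overline{\mathrm{tr}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hann}{\mathrm{h}^{\mathrm{ann}}}
\newcommand{\lhann}{\underline{\mathrm{h}}^{\mathrm{ann}}}
\newcommand{\hz}{\mathrm{h}^0}
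\newcommand{\lhz}{\underline{\mathrm{h}}^0}
\newcommand{\la}{\lesssim_{\mathrm{a}}}
\newcommand{\cn}[1]{\|#1\|_{\mathrm{c}}}

\title{Annealed almost periodic entropy\\ by counting approximate orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection*{\emph{Random representations and entropy}}

In~\cite{Aus25}, Austin attached two entropies to a positive definite function on a free group, and used them to obtain large deviations principles for independent Haar unitary matrices. That work has four main theorems. This paper gives short proofs of all four, in their full generality.

Let $\Gam$ be the free group on a finite set $S$ with $r\ge 1$ elements, let $\lambda$ be its left regular representation, and let $\tau:=1_{\{e\}}$. All representations are unitary. Throughout, $\pi_n$ is the random representation on $\bbC^n$ whose generators $\pi_n(s)$, $s\in S$, are independent and Haar distributed in $\Un$.

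We regard a $k$-tuple $V$ of vectors in a representation $\pi$ as a linear map from $\bbC^k$. Its \textbf{type} is the function $\Phi^\pi_V(g):=V^*\pi(g)V$, extended linearly to $\bbC[\Gam]$. The possible types form the space $\PD_k$ of positive definite functions from $\Gam$ to the $k$-by-$k$ matrices $\M_k$. Each $\phi\in\PD_k$ is the type of a cyclic tuple in a representation $\pi_\phi$, unique up to equivalence. We call $\phi$ \textbf{unital} if $\phi(e)=I_k$. We give $\PD_k$ the topology of pointwise convergence, which is locally compact and agrees with the weak* topology from $C^*\Gam$. For $O\subset\PD_k$, put
\[\X(\pi,O):=\{V:\ \Phi^\pi_V\in O\},\]
and say that $\pi$ \textbf{meets} $O$ if this set is nonempty.

Let $\vol$ be Lebesgue measure on the $n$-by-$k$ complex matrices $\M_{n,k}$, scaled so that the product of $k$ unit balls of $\bbC^n$ has mass $1$. The \textbf{annealed} and \textbf{zeroth-order almost periodic entropies} of $\phi$ are
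\[\hann(\phi):=\inf_O\limsup_{n\to\infty}\frac1n\log\bbE\vol\X(\pi_n,O),\qquad
\hz(\phi):=\inf_O\limsup_{n\to\infty}\frac1n\log\bbP(\pi_n\text{ meets }O),\]
with $O$ a neighbourhood of $\phi$. Using $\liminf$ instead defines $\lhann$ and $\lhz$. For a representation $\pi$, we let $\hz(\pi)$ be the infimum of $\hz$ over the types of all finite tuples in $\pi$.

The left Cayley graph of $\Gam$ is the tree with edges $\{g,sg\}$. Let $B_\ell$ be its ball of radius $\ell$ about $e$. A finite connected subset containing $e$ is called \textbf{grounded}. For finite $F\subset \Gam$, set $\phi[F]:=[\phi(g^{-1}h)]_{g,h\in F}$ and
\[h_F(\phi):=\log\det\phi[F]-\sum_{s\in S}\log\det\phi[F\cap sF].\]
Here and in~\eqref{eq:A2}, an empty determinant is $1$, and the whole expression is read as $-\infty$ if one of its determinants vanishes.

\begin{mainthm}\label{thm:A}
Every $\phi\in\PD_k$ satisfies
\begin{align}
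\hann(\phi)=\lhann(\phi)&=\inf_{F\text{ grounded}}h_F(\phi)=\lim_{\ell\to\infty}h_{B_\ell}(\phi)\label{eq:A1}\\
&=\lim_{\ell\to\infty}\Big(\sum_{s\in S}\log\det\phi[B_\ell\cup sB_\ell]-(2r-1)\log\det\phi[B_\ell]\Big).\label{eq:A2}
\end{align}
\end{mainthm}

\subsection*{\emph{Large deviations principles}}

Our large deviations principles (`LDPs') have speed $n$ and live on compact metrizable spaces. In that setting, random elements $\xi_n$ obey the LDP with rate function $I$ exactly when
\begin{equation}\label{eq:LDP}
-I(x)=\inf_{W}\limsup_{n\to\infty}\frac1n\log\bbP(\xi_n\in W)=\inf_{W}\liminf_{n\to\infty}\frac1n\log\bbP(\xi_n\in W)
\end{equation}
for all $x$, where $W$ runs over neighbourhoods of $x$; see~\cite[Sec. 4.1.2]{DZ}.

\begin{mainthm}\label{thm:B}
For each $n\ge k$, fix an orthonormal $k$-tuple $V_n$ in $\bbC^n$. Then the types $\Phi^{\pi_n}_{V_n}$ obey the LDP in the space of unital elements of $\PD_k$, and the rate function is the negative of~\eqref{eq:A1}.
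\end{mainthm}

Let $\Sigma(\pi)\subset\bigsqcup_k\PD_k$ be the closure of the set of types of finite tuples in $\pi$. The members of $\Sigma(\lambda)$ are called \textbf{tempered}.

\begin{mainthm}\label{thm:C}
Let $\phi\in\PD_k$. When $\phi$ is tempered, $\bbP(\pi_n\text{ meets }O)\to1$ for each of its neighbourhoods $O$. Otherwise, $\bbP(\pi_n\text{ meets }O)\le e^{-cn+o(n)}$ for some neighbourhood $O$ and some $c>0$; that is, $\hz(\phi)<0$.
\end{mainthm}

We write $\pi\la\kappa$, and say that $\kappa$ \textbf{approximately contains} $\pi$, if $\Sigma(\pi)\subset\Sigma(\kappa)$. Identifying two nonzero separable representations when each approximately contains the other gives a space $\Reps$ of classes $\tilde\pi$. In its \textbf{strong-quotient topology}, convergence means Hausdorff convergence, for every $k$, of the compact sets
\begin{equation}\label{eq:summary}
\{\phi\in\Sigma(\pi)\cap\PD_k:\ \tr\,\phi(e)=1\},
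\end{equation}
where $\tr$ is the normalized trace. This is the space $\mathrm{Rep}^\sim_{\mathrm a}(\Gam)$ of~\cite{Aus25}: see the notes to Section~\ref{sec:types}.

\begin{mainthm}\label{thm:D}
The classes $\tilde\pi_n$ obey the LDP in $\Reps$. The rate at $\tilde\pi$ is $-\hz(\pi)$ if $\lambda\la\pi$, and is infinite otherwise.
\end{mainthm}

\subsection*{\emph{The proofs and their predecessors}}

Austin proves Theorem~\ref{thm:B} by introducing Verblunsky coefficients over $\Gam$, finding their joint law by a generalization of the Killip--Nenciu theorem~\cite{KN}, and carrying an LDP through an induction on grounded sets. He then deduces Theorem~\ref{thm:A}. For the earlier case $r=1$, see~\cite{GR}. I know of no other proofs of Theorems~\ref{thm:A}, \ref{thm:B} or~\ref{thm:D} when $r\ge2$.

We instead compute one volume in two ways. Consider the families $(X_g)_{g\in F}$ whose Gram matrix is near $\phi[F]$ and which satisfy $X_{sg}\approx\pi_n(s)X_g$ along every edge of $F$. Since $F$ is a tree, a linear map of Jacobian one splits such a family into $X_e$ and the errors on the edges. This produces $\vol\X(\pi_n,O)$. If we average over $\pi_n$ first, then each generator occurs in a single linear condition. This produces one determinant for $F$ and one inverse determinant for each $s$. The model for this argument is Bowen's count for random permutations~\cite{Bow10b}. In~\cite[Sec. 12.2]{Aus25}, Austin points out that the bijections in that count have no evident volume-preserving analogs. Allowing errors on the edges supplies one.

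In~\cite{Aus25}, Theorems~\ref{thm:C} and~\ref{thm:D} depend on a `three-entropy formula', hence on the Fuglede--Kadison determinant formula of~\cite{Aus24}, on asymptotic freeness, and on concentration in $\Un$. They also use structure theorems of Voiculescu and Hadwin. None of these is needed below. We do keep three of Austin's ideas: a comparison with $\lambda$ by Gram--Schmidt, the perturbation $t\phi+\tau I_k$, and the use of additivity to show that $\hz$ is strictly monotone. We prove all that we use of them, and the notes after each section give further attributions.

Theorem~\ref{thm:C} is equivalent to the strong convergence theorem of Collins and Male~\cite{CM} together with exponential concentration. That theorem was derived from~\cite{HT}, and a short proof by the polynomial method is in~\cite{CGH}. Those arguments analyse expected traces and give further information that ours does not. The proof here computes no expected trace of $\pi_n$, and no density.

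Sections~\ref{sec:vol} and~\ref{sec:types} are preparatory. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:ann}, using only Section~\ref{sec:vol}. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:temp} and~\ref{sec:zero}.

\section{Volumes of sets of tuples}\label{sec:vol}

Fix $m$. For $X\in\M_{n,m}$, let $\|X\|$ be the operator norm and $\cn{X}$ the greatest length of a column, so $\cn X\le\|X\|\le\sqrt m\cn X$. The ball $D(Y,\eps):=\{X:\cn{X-Y}\le\eps\}$ has volume $\eps^{2mn}$. Let $Z$ be a uniformly random element of $D(0,1)$.

\begin{lem}\label{lem:LLN}
Fix $R>0$. As $n\to\infty$, we have
\[(Y+Z)^*U(Y+Z)-Y^*UY-(\tr\,U)I_m\to0\]
in probability, uniformly over $U\in\Un$ and $Y\in\M_{n,m}$ with $\|Y\|\le R$.
\end{lem}

\begin{proof}
Let $G\in\M_{n,m}$ have independent centred complex Gaussian entries of variance $1/n$. In both $G$ and $Z$ the columns have independent uniform directions, and their lengths tend to $1$ in probability. So we can couple them with $\|G-Z\|\to0$ in probability, and it suffices to treat $G$. Each entry of $G^*UG-(\tr\,U)I_m$ has mean square $1/n$, and each entry of $Y^*UG$ or $G^*UY$ has mean square at most $R^2/n$. Apply Chebyshev's inequality.
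\end{proof}

For positive semidefinite $Q\in\M_m$ and $\delta>0$, let
\[T(Q,\delta):=\{X\in\M_{n,m}:\ \|X^*X-Q\|\le\delta\}.\]

\begin{lem}\label{lem:shell}
Once $n$ is large enough in terms of $m$, $\delta$ and an upper bound for $\|Q\|$, we have
\[\tfrac12(\det Q)^n\le\vol T(Q,\delta)\le\det(Q+\delta I)^n.\]
\end{lem}

\begin{proof}
Right multiplication by $A\in\M_m$ scales volume by $|\det A|^{2n}$. If $X\in T(Q,\delta)$, then $X(Q+\delta I)^{-1/2}$ is a contraction, so it lies in $D(0,1)$. This gives the upper bound. For the lower bound, $ZQ^{1/2}\in T(Q,\delta)$ whenever $\|Q\|\,\|Z^*Z-I\|\le\delta$. By Lemma~\ref{lem:LLN}, this eventually has probability at least $1/2$.
\end{proof}

We next estimate the chance that a Haar unitary $U$ carries one tuple close to another. Put
\[p_\eps(X,Y):=\eps^{-2mn}\,\bbP(\cn{UX-Y}\le\eps)\qquad(X,Y\in\M_{n,m}).\]

\begin{lem}\label{lem:ball}
Let $Q\in\M_m$ be positive definite and let $\eta>0$. There is $\eps_0>0$ such that, for each $\eps\in(0,\eps_0)$, the following hold for all large $n$:
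\begin{itemize}
\item[a.] $p_\eps(X,Y)\le e^{\eta n}(\det Q)^{-n}$ for all $X\in T(Q,\eps_0)$ and all $Y$;
\item[b.] $p_\eps(X,Y)\ge e^{-\eta n}(\det Q)^{-n}$ for all $X,Y\in T(Q,\eps^2)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X\in T(Q,\eps_0)$, and let $W$ be uniformly random in $T:=T(X^*X,4\eps^2)$. If $\eps_0<1$ is small, then $X^*X$ and $W^*W$ lie in a fixed neighbourhood of $Q$ that consists of positive definite matrices and on which the square root is Lipschitz. In the polar decomposition $W=E(W^*W)^{1/2}$, the isometry $E$ has a $\Un$-invariant law. Hence $E(X^*X)^{1/2}$ has the same law as $UX$. It lies within $C\eps^2$ of $W$, where $C$ depends only on $Q$. With $\eps_\pm:=\eps(1\pm C\eps)$, it follows that
\begin{equation}\label{eq:sandwich}
\frac{\vol(T\cap D(Y,\eps_-))}{\vol T}\le\bbP(\cn{UX-Y}\le\eps)\le\frac{\eps_+^{2mn}}{\vol T}.
\end{equation}
After shrinking $\eps_0$, the numbers $(1\pm C\eps)^{2m}$ are within a factor $e^{\eta/4}$ of $1$. By Lemma~\ref{lem:shell}, we can also arrange that $\vol T$ is within a factor $e^{\eta n/2}$ of $(\det Q)^n$ for all large $n$, uniformly in $X$. This proves (a).

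For (b), apply Lemma~\ref{lem:LLN} to $Y/\eps_-$ and the identity matrix. For large $n$, with probability at least $1/2$, the Gram matrix of $Y+\eps_-Z$ is within $\eps^2$ of $Y^*Y+\eps_-^2I$, and hence within $4\eps^2$ of $X^*X$. So the numerator on the left of~\eqref{eq:sandwich} is at least $\frac12\eps_-^{2mn}$.
\end{proof}

\subsection*{\emph{Notes and further references}}

Lemma~\ref{lem:LLN} is standard. Lemma~\ref{lem:shell} is a crude form of the Wishart formula, and is essentially the `method of types' of~\cite[Thm. 6.3]{Aus24} and~\cite[Sec. 5.2]{Aus25}.

\section{Limits of types}\label{sec:types}

Fix a nonprincipal ultrafilter $\omega$ on the positive integers. The ultraproduct of representations $\kappa_1,\kappa_2,\dots$ acts on bounded sequences of vectors, modulo null vectors for the inner product $\lim_\omega\langle x_j,y_j\rangle$. Its types are thus the $\omega$-limits of bounded sequences of types of the $\kappa_j$. In particular, the types of an ultrapower $\kappa^\omega$ are exactly the members of $\Sigma(\kappa)$.

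For an ultraproduct, each set~\eqref{eq:summary} is the Hausdorff $\omega$-limit of the corresponding sets for the $\kappa_j$. Countably many tuples realize a dense set of its types, and these generate a separable subrepresentation with the same sets~\eqref{eq:summary}. So every sequence in the metrizable space $\Reps$ converges along $\omega$, and $\Reps$ is compact. Also, since $\Sigma(\kappa)\cap\PD_k$ is the cone over the set~\eqref{eq:summary}, the sets
\begin{equation}\label{eq:open}
\{\tilde\kappa:\ \kappa\text{ meets }O\}\qquad\text{and}\qquad\{\tilde\kappa:\ \Sigma(\kappa)\cap K=\emptyset\}
\end{equation}
are open in $\Reps$ whenever $O\subset\PD_k$ is open and $K\subset\PD_k$ is compact.

\begin{lem}\label{lem:types}
Let $\phi,\theta\in\PD_k$, and let $\pi,\kappa$ be separable representations.
\begin{itemize}
\item[a.] If $\pi_\phi$ meets an open set $O\subset\PD_m$, then $\phi$ has a neighbourhood $O'$ such that every representation meeting $O'$ also meets $O$.
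\item[b.] If $\pi\la\kappa$, then $\pi$ is equivalent to a subrepresentation of $\kappa^\omega$.
\item[c.] If $\tau,\phi\in\Sigma(\pi)$ and $\theta$ is tempered, then $\phi+\theta\in\Sigma(\pi)$. In particular, $\tau\in\Sigma(\pi)$ implies $\lambda\la\pi$.
\item[d.] If $\phi$ is not tempered, then $\|\pi_\phi(a)\|>\|\lambda(a)\|$ for some $a\in\bbC[\Gam]$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Part (a).}\quad Let $(v_j)$ be the cyclic tuple of $\pi_\phi$. As $O$ is open, it contains the type of a tuple $(\sum_j\pi_\phi(a_{ij})v_j)_i$ with $a_{ij}\in\bbC[\Gam]$. The same formula can be applied to a $k$-tuple in any representation, and the new type is a continuous function of the old one.

\emph{Part (b).}\quad Let $x_1,x_2,\dots$ be dense in the space of $\pi$. For each $j$, choose $y_{1,j},\dots,y_{j,j}$ in $\kappa$ whose type is within $1/j$ of that of $x_1,\dots,x_j$ on $B_j$. The assignment $x_i\mapsto(y_{i,j})_{j\ge i}$ preserves all types, so it extends to an isometric intertwiner into $\kappa^\omega$.

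\emph{Part (c).}\quad Since $\Sigma(\pi)$ is closed, we may assume that $\theta$ is the type of a tuple in $\lambda$. Its right translates by distinct elements of $\Gam$ give tuples $W_j$ that have type $\theta$ and tend weakly to $0$. Now $\pi^\omega$ contains a copy of $\lambda=\pi_\tau$ and a tuple $V$ of type $\phi$. In $\pi^\omega$, the type of $V+W_j$ tends to $\phi+\theta$.

\emph{Part (d).}\quad By (c), the tempered members of $\PD_k$ form a closed convex cone in $\M_k^\Gam$. The Hahn--Banach theorem gives a $k$-by-$k$ matrix $b$ over $\bbC[\Gam]$ such that $\psi\mapsto\operatorname{Re}\sum_{i,j}\psi_{ij}(b_{ij})$ is non-negative on this cone and negative at $\phi$. Thus $\lambda(b+b^*)$ is a positive operator and $\pi_\phi(b+b^*)$ is not. If (d) failed, then $\lambda(a)\mapsto\pi_\phi(a)$ would extend to a $*$-homomorphism of C*-algebras, and such maps preserve positivity of matrices.
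\end{proof}

\subsection*{\emph{Notes and further references}}

These facts are known; compare~\cite[Chap. 7]{Aus25}. The topology on $\Reps$ and the use of ultraproducts for its compactness come from Ab\'ert and Elek~\cite{AE}.

In~\cite{Aus25}, $\pi\la\kappa$ is first defined by the existence of isometries $J_i$ with $\|\pi(a)-J_i^*\kappa(a)J_i\|\to0$ for all $a\in C^*\Gam$, and approximate equivalence by the same condition with unitaries. That condition plainly implies $\Sigma(\pi)\subset\Sigma(\kappa)$. Conversely, Hadwin~\cite[Thms. 2.5 and 5.1]{Had} showed that the two relations hold exactly when $\rank\pi(a)\le\rank\kappa(a)$, respectively $\rank\pi(a)=\rank\kappa(a)$, for all $a\in C^*\Gam$. Moreover, $\rank\pi(a)\ge k$ exactly when $\det\phi(a^*a)>0$ for some $\phi\in\Sigma(\pi)\cap\PD_k$. So the definitions agree, as Austin also observes. This translation plays no part in our proofs.

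\section{Annealed entropy}\label{sec:ann}

\subsection{Counting approximate orbits}

Fix $\phi\in\PD_k$ and a grounded set $F$, and put
\[O(F,\delta):=\{\psi\in\PD_k:\ \|\psi[F]-\phi[F]\|\le\delta\},\qquad N_n(\delta):=\bbE\vol\X(\pi_n,O(F,\delta)).\]

\begin{prop}\label{prop:count}
As $\delta\downarrow0$, both $\limsup_n\frac1n\log N_n(\delta)$ and $\liminf_n\frac1n\log N_n(\delta)$ tend to $h_F(\phi)$.
\end{prop}

\begin{proof}
Let $Q:=\phi[F]$ and $A_s:=F\cap s^{-1}F$. The $|F|-1$ edges of the tree $F$ are the pairs $\{g,sg\}$ with $s\in S$ and $g\in A_s$. Note that $sA_s=F\cap sF$ and $\phi[sA_s]=\phi[A_s]$. Write an element of $\M_{n,k|F|}$ as $X=(X_g)_{g\in F}$ with $X_g\in\M_{n,k}$. Call it an \textbf{$\eps$-orbit} if
\[\cn{X_{sg}-\pi_n(s)X_g}\le\eps\qquad(s\in S,\ g\in A_s).\]
We evaluate the following quantity in two ways:
\[J_n(\delta,\eps):=\eps^{-2kn(|F|-1)}\,\bbE\vol\{X\in T(Q,\delta):\ X\text{ is an $\eps$-orbit}\}.\]

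\emph{Step 1.}\quad Hold $\pi_n$ fixed, and consider the linear map
\[X\mapsto\big(X_e,\ (X_{sg}-\pi_n(s)X_g)_{s\in S,\,g\in A_s}\big).\]
Order $F$ by distance from $e$, and index each edge by its endpoint further from $e$. The map is then block triangular, with diagonal blocks $I$ or $-\pi_n(s)$, so it preserves volume. Therefore the $\eps$-orbits for which $X_e$ lies in a given Borel set $\mathcal Y$ have volume $\eps^{2kn(|F|-1)}\vol\mathcal Y$.

An $\eps$-orbit satisfies $\cn{X_g-\pi_n(g)X_e}\le|F|\eps$ for all $g\in F$, and the Gram matrix of $(\pi_n(g)X_e)_{g\in F}$ is $\Phi^{\pi_n}_{X_e}[F]$. This matrix and $X^*X$ share the block $X_e^*X_e$. So, if $\eps\le1$ and either matrix is within $1$ of $Q$, then $X_e$ is bounded and the two matrices differ by at most $C\eps$, where $C$ depends only on $\phi$ and $F$. For $\delta,\eps\le1$ we conclude that
\begin{equation}\label{eq:first}
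N_n(\delta)\le J_n(\delta+C\eps,\eps)\qquad\text{and}\qquad J_n(\delta,\eps)\le N_n(\delta+C\eps).
\end{equation}

\emph{Step 2.}\quad Now hold $X$ fixed instead. The generators are independent, so Tonelli's theorem gives
\begin{equation}\label{eq:second}
J_n(\delta,\eps)=\int_{T(Q,\delta)}\prod_{s\in S}p_\eps\big((X_g)_{g\in A_s},(X_{sg})_{g\in A_s}\big)\,d\!\vol(X),
\end{equation}
where a factor is $1$ if $A_s$ is empty. Both arguments of the factor indexed by $s$ lie in $T(\phi[A_s],\delta)$.

Suppose that $\Delta:=\prod_s\det\phi[A_s]$ is nonzero, and let $\eta>0$. Estimate~\eqref{eq:second} by Lemmas~\ref{lem:shell} and~\ref{lem:ball}, and combine with~\eqref{eq:first}. For each small enough $\eps$ and all large $n$, the result is
\begin{align*}
N_n(\eps)&\le J_n((C+1)\eps,\eps)\le e^{r\eta n}\det\big(Q+(C+1)\eps I\big)^n\Delta^{-n},\\
N_n((C+1)\eps)&\ge J_n(\eps^2,\eps)\ge\tfrac12e^{-r\eta n}(\det Q)^n\Delta^{-n}.
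\end{align*}
Let $n\to\infty$, then $\eps\downarrow0$, then $\eta\downarrow0$. This proves the proposition when $\Delta\ne0$, whether or not $Q$ is singular.

\emph{Step 3.}\quad If $\Delta=0$, then $Q$ is singular, and we must show that the limits are $-\infty$. Shrinking $F$ can only increase $N_n(\delta)$, so we may replace $F$ by a minimal grounded subset on which $\phi[F]$ is singular. We claim that this set has $\Delta\ne0$, so that Step 2 applies. This is clear if $F=\{e\}$. Otherwise let $g\ne e$ be a leaf of $F$, so $\phi[F\setminus\{g\}]$ is nonsingular. For each $s$, at most one of $sg$ and $s^{-1}g$ lies in $F$. Hence one of $A_s$ and $sA_s$ omits $g$, and $\phi[A_s]=\phi[sA_s]$ is nonsingular.
\end{proof}

\subsection{The entropy formulas and the LDP for a fixed tuple}

Write $H(F):=\log\det\phi[F]$, so $H(gF)=H(F)$ for all $g\in\Gam$. Koteljanski\u{\i}'s inequality for principal minors of a positive definite matrix~\cite[Thm. 7.8.9]{HJ} says that, if $\phi[E\cup F]$ is nonsingular, then
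\begin{equation}\label{eq:Kot}
H(E\cup F)+H(E\cap F)\le H(E)+H(F).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The sets $O(F,\delta)$ form a neighbourhood base at $\phi$, and they shrink as $F$ grows. So Proposition~\ref{prop:count} shows that $h_F(\phi)$ is non-increasing in the grounded set $F$, and gives~\eqref{eq:A1}.

Let $\alpha_\ell:=h_{B_\ell}(\phi)$, and let $\beta_\ell$ be the bracket in~\eqref{eq:A2}. If some $\phi[B_\ell]$ is singular, then both sequences are eventually $-\infty$. Otherwise it suffices to show that $\alpha_{\ell+1}\le\beta_\ell\le\alpha_\ell$. The second inequality is the sum over $s\in S$ of~\eqref{eq:Kot} for $B_\ell$ and $sB_\ell$. For the first, the $2r$ sets $B_\ell\cup sB_\ell$ with $s\in S\cup S^{-1}$ have union $B_{\ell+1}$, and any two of them intersect in $B_\ell$. Repeated use of~\eqref{eq:Kot}, followed by translation invariance, gives
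\[H(B_{\ell+1})+(2r-1)H(B_\ell)\le2\sum_{s\in S}H(B_\ell\cup sB_\ell).\]
Since $B_{\ell+1}\cap sB_{\ell+1}=B_\ell\cup sB_\ell$, this says that $\alpha_{\ell+1}\le\beta_\ell$.
\end{proof}

We record two consequences. Adding $\alpha_{\ell+1}$ to $\beta_\ell$ shows that, when $\hann(\phi)$ is finite,
\begin{equation}\label{eq:balls}
H(B_{\ell+1})-(2r-1)H(B_\ell)\to2\hann(\phi).
\end{equation}
Also, determinants multiply over diagonal blocks, so
\begin{equation}\label{eq:add}
\hann(\diag(\phi,\theta))=\hann(\phi)+\hann(\theta)\qquad(\phi\in\PD_k,\ \theta\in\PD_m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\phi$ be unital, let $F$ be grounded, and put $q_n(\delta):=\bbP(\Phi^{\pi_n}_{V_n}\in O(F,\delta))$. The law of $\pi_n$ is invariant under unitary conjugation, so $q_n$ is the same for every orthonormal $k$-tuple. Let $\delta<1$. Then $\X(\pi_n,O(F,\delta))\subset T(I_k,\delta)$. By polar decomposition, each $V\in T(I_k,\delta)$ is within $\delta$ of an orthonormal tuple $E$, and then $\|\Phi^{\pi_n}_V[F]-\Phi^{\pi_n}_E[F]\|\le3|F|\delta$. Integrate over $V\in T(I_k,\delta)$ and use Lemma~\ref{lem:shell}. With $C:=3|F|+1$, for all large $n$ this gives
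\[N_n(\delta)\le(1+\delta)^{kn}q_n(C\delta)\qquad\text{and}\qquad\tfrac12q_n(\delta)\le N_n(C\delta).\]
So Proposition~\ref{prop:count} also holds for $q_n$. Taking the infimum over $F$ verifies~\eqref{eq:LDP}.
\end{proof}

\subsection*{\emph{Notes and further references}}

Introducing one variable for each element of $F$ is parallel to Bowen's passage from an observable to its join over $F$ in~\cite{Bow10b}. It is also akin to the linearization trick of~\cite{HT}. The interlacing of $\alpha_\ell$ and $\beta_\ell$ is the argument of~\cite[Sec. 12.2]{Aus25}, which adapts entropy inequalities of Bowen~\cite{Bow10a} and Seward~\cite{Sew}.

\section{Temperedness}\label{sec:temp}

\begin{lem}\label{lem:GS}
Let $\psi\in\PD_1$ be unital with $\hann(\psi)>-\infty$. Then the space of $\pi_\psi$ carries a representation $\rho$, equivalent to $\lambda$, such that
\[\|\pi_\psi(s)-\rho(s)\|^2\le-2\hann(\psi)\qquad(s\in S).\]
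Moreover, $\hann(\psi)<0$ unless $\psi=\tau$.
\end{lem}

\begin{proof}
Write $\pi:=\pi_\psi$, and let $v$ be its cyclic vector. Order the reduced words by their length $|g|$, breaking ties lexicographically from the left. By Theorem~\ref{thm:A}, the vectors $\pi(g)v$ are linearly independent. Gram--Schmidt gives an orthonormal basis $(w_g)_{g\in\Gam}$ and numbers $d_g>0$ such that
\begin{equation}\label{eq:GS}
\pi(g)v\in d_gw_g+\operatorname{span}\{\pi(h)v:\ h<g\}.
\end{equation}
Here $w_e=v$, $d_e=1$ and $\det\psi[B_\ell]=\prod_{g\in B_\ell}d_g^2$. Define $\rho(h)w_g:=w_{hg}$.

Suppose that $s\in S\cup S^{-1}$ and $|sg|>|g|$. Then $h<g$ implies $sh<sg$. So applying $\pi(s)$ to~\eqref{eq:GS} and pairing with $w_{sg}$ gives $d_{sg}=d_g\langle\pi(s)w_g,w_{sg}\rangle$. Hence
\[\|\pi(s)w_g-w_{sg}\|^2=2(1-d_{sg}/d_g)\le\log d_g^2-\log d_{sg}^2.\]
Sum this over the edges of $B_{\ell+1}$, directed away from $e$. Every $g\ne e$ has one incoming edge, and has $2r-1$ outgoing edges if it lies in $B_\ell$. So the right-hand sides add up to $(2r-1)\log\det\psi[B_\ell]-\log\det\psi[B_{\ell+1}]$. The left-hand side is unchanged when an edge is reversed. Letting $\ell\to\infty$ and using~\eqref{eq:balls}, we obtain
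\[\sum_{s\in S}\sum_{g\in\Gam}\|(\pi(s)-\rho(s))w_g\|^2\le-2\hann(\psi).\]
The inner sum is a squared Hilbert--Schmidt norm, so it dominates the squared operator norm. Finally, if $\hann(\psi)\ge0$, then $\pi=\rho$ and $\psi(g)=\langle w_g,w_e\rangle=\tau(g)$.
\end{proof}

To pass from one vector to operator norms, we use the fact that a random vector has a small overlap with any given vector at only a small exponential cost.

\begin{prop}\label{prop:tail}
Let $a=\sum_ga_gg\in\bbC[\Gam]$ with $L:=\sum_g|a_g||g|>0$. For every $u>0$,
\[\limsup_{n\to\infty}\frac1n\log\bbP\big(\|\pi_n(a)\|\ge\|\lambda(a)\|+u\big)\le-\frac{u^2}{2L^2}.\]
\end{prop}

\begin{proof}
Let $x:=\|\lambda(a)\|+u$ and $0<t<1$, and consider the closed set
\[K:=\{\psi\in\PD_1:\ \psi(e)=1\text{ and }\psi((a^*a)^j)\ge tx^{2j}\text{ for all }j\ge1\}.\]
Every $\psi\in K$ has $\|\pi_\psi(a)\|\ge x$. On the other hand, Lemma~\ref{lem:GS} and telescoping along words give $\|\pi_\psi(a)\|\le\|\lambda(a)\|+L\sqrt{-2\hann(\psi)}$. So $\hann\le-u^2/(2L^2)$ on $K$.

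Let $v$ be a uniformly random unit vector, independent of $\pi_n$. By conjugation invariance, Theorem~\ref{thm:B} applies to $\Phi^{\pi_n}_v$. Condition on a value of $\pi_n$ with $\|\pi_n(a)\|\ge x$, and let $w$ be a unit eigenvector of $\pi_n(a^*a)$ for its top eigenvalue. The event $|\langle v,w\rangle|^2\ge t$ has probability $(1-t)^{n-1}$, and it forces $\Phi^{\pi_n}_v\in K$. Therefore
\[(1-t)^{n-1}\,\bbP(\|\pi_n(a)\|\ge x)\le\bbP(\Phi^{\pi_n}_v\in K)\le e^{-nu^2/(2L^2)+o(n)}.\]
Let $n\to\infty$ and then $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:GS}, the rate function in Theorem~\ref{thm:B} for $k=1$ is positive away from $\tau$. So the type of a fixed unit vector converges to $\tau$ in probability. If $\phi$ is tempered and $O$ is an open neighbourhood of it, then $\pi_\tau=\lambda$ meets $O$. By Lemma~\ref{lem:types}(a), so does $\pi_n$ with probability tending to $1$.

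If $\phi$ is not tempered, then Lemma~\ref{lem:types}(d) gives $a$ and $x$ with $\|\lambda(a)\|<x<\|\pi_\phi(a)\|$. Thus $\pi_\phi$ meets the open set $\{\psi\in\PD_1:\psi(a^*a)>x^2\psi(e)\}$. By Lemma~\ref{lem:types}(a), $\phi$ has a neighbourhood that $\pi_n$ can meet only if $\|\pi_n(a)\|>x$. Now apply Proposition~\ref{prop:tail}.
\end{proof}

\subsection*{\emph{Notes and further references}}

Lemma~\ref{lem:GS} and its proof are due to Austin~\cite[Sec. 13.2]{Aus25}; we have only used~\eqref{eq:balls} in place of a series expansion. The overlap argument in Proposition~\ref{prop:tail} is an elementary relative of tilting by spherical integrals, which was introduced in~\cite{GH} and applied to polynomials in Gaussian matrices in~\cite{GHR}.

\section{Zeroth-order entropy and the strong-quotient LDP}\label{sec:zero}

\subsection{Existence of the exponent, and additivity}

Let $\chi_n:=\tr\circ\pi_n$, a random unital element of $\PD_1$.

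\begin{lem}\label{lem:noise}
Let $\phi\in\PD_k$ and $\chi\in\PD_1$, and let $O$ be a neighbourhood of $\phi+\chi I_k$. There are neighbourhoods $O'$ of $\phi$ and $O''$ of $\chi$ such that, for all large $n$,
\[\pi_n\text{ meets }O'\ \text{ and }\ \chi_n\in O''\qquad\Longrightarrow\qquad\vol\X(\pi_n,O)\ge1/2.\]
When $\phi=0$, the first condition holds automatically.
\end{lem}

\begin{proof}
We may assume that $O$ consists of the functions within $3\delta$ of $\phi+\chi I_k$ on some ball $B_\ell$. Let $O'$ and $O''$ consist of those within $\delta$ of $\phi$ and $\chi$ there. Given $\pi_n$ as above, pick $Y\in\X(\pi_n,O')$. Apply Lemma~\ref{lem:LLN} to $\pi_n(g)$ for each $g\in B_\ell$. It shows that $\X(\pi_n,O)$ contains at least half of $D(Y,1)$ once $n$ is large, uniformly in $\pi_n$ and $Y$.
\end{proof}

\begin{lem}\label{lem:trace}
For every open neighbourhood $O$ of $\tau$, both $\bbP(\chi_n\notin O)$ and $\bbP(\pi_n\text{ does not meet }O)$ are $O(e^{-cn})$ for every $c>0$.
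\end{lem}

\begin{proof}
Fix $c$, and let $\chi\in\PD_1\setminus O$ be unital. By Lemma~\ref{lem:GS} and~\eqref{eq:add}, we can choose $k$ so that $\hann(\chi I_k)=k\hann(\chi)<-c$. Then $\chi I_k$ has a neighbourhood $O_1$ with $\bbE\vol\X(\pi_n,O_1)\le e^{-cn}$ for large $n$. Lemma~\ref{lem:noise} with $\phi=0$ gives a neighbourhood $O''$ of $\chi$ with $\bbP(\chi_n\in O'')\le2e^{-cn}$ for large $n$. By compactness, finitely many such neighbourhoods cover the unital elements outside $O$. This proves the first assertion. The second follows from it by Lemma~\ref{lem:noise} with $k=1$, $\phi=0$ and $\chi=\tau$.
\end{proof}

\begin{prop}\label{prop:h0}
Every $\phi\in\PD_k$ satisfies
\[\hz(\phi)=\lhz(\phi)=\lim_{t\downarrow0}\hann(t\phi+\tau I_k).\]
Consequently $\hz(\diag(\phi,\theta))=\hz(\phi)+\hz(\theta)$ for all $\theta\in\PD_m$.
\end{prop}

\begin{proof}
Let $t>0$, $\phi_t:=t\phi+\tau I_k$ and $C:=\|\phi(e)\|+1$. In view of~\eqref{eq:add}, it suffices to prove that
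\begin{equation}\label{eq:h0}
\hz(\phi)\le\hann(\phi_t)\le\lhz(\phi)+k\log(1+Ct).
\end{equation}
Given a neighbourhood $O$ of $\phi_t$, Lemma~\ref{lem:noise} provides neighbourhoods $O'$ of $t\phi$ and $O''$ of $\tau$ such that
\[\bbP(\pi_n\text{ meets }O')\le2\,\bbE\vol\X(\pi_n,O)+\bbP(\chi_n\notin O'')\]
for large $n$. The last term is negligible by Lemma~\ref{lem:trace}, and $\hz(t\phi)=\hz(\phi)$ by rescaling tuples. This gives the first inequality.

For the second, realize $\phi_t$ by a tuple $W$ in $\pi_\phi\oplus\lambda^{\oplus k}$ whose first component has type $t\phi$. It generates a copy of $\pi_{\phi_t}$, on which the first coordinate projection restricts to an intertwiner $A$. The tuple $t^{-1/2}(A^*A)^{1/2}W$ lies in this copy and has type $\phi$. So, given an open neighbourhood $O$ of $\phi$, Lemma~\ref{lem:types}(a) provides a neighbourhood $O'$ of $\phi_t$ that $\pi_n$ can meet only if it meets $O$. Shrink $O'$ so that $\X(\pi_n,O')\subset D(0,\sqrt{1+Ct})$. Then
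\[\bbE\vol\X(\pi_n,O')\le(1+Ct)^{kn}\,\bbP(\pi_n\text{ meets }O).\]
Since $\hann=\lhann$ by Theorem~\ref{thm:A}, this completes the proof of~\eqref{eq:h0}.
\end{proof}

An open neighbourhood of a member of $\Sigma(\pi)$ is also a neighbourhood of some type of $\pi$. Hence $\hz(\pi)$ is the infimum of $\hz$ over all of $\Sigma(\pi)$, and it depends only on $\tilde\pi$.

\begin{lem}\label{lem:strict}
Suppose that $\lambda\la\pi\la\kappa$, that $\tilde\kappa\ne\tilde\pi$, and that $\hz(\pi)>-\infty$. Then $\hz(\kappa)<\hz(\pi)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:types}(b), we can write $\kappa^\omega=\pi\oplus\rho$. Some type of $\kappa^\omega$ lies outside $\Sigma(\pi)$. It is the sum of a type of $\pi$ and a type $\theta$ of $\rho$. By Lemma~\ref{lem:types}(c), $\theta$ is not tempered, so $\hz(\theta)<0$ by Theorem~\ref{thm:C}. For every type $\phi$ of $\pi$, we have $\diag(\phi,\theta)\in\Sigma(\kappa)$, so Proposition~\ref{prop:h0} gives $\hz(\kappa)\le\hz(\phi)+\hz(\theta)$. Take the infimum over $\phi$.
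\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We verify~\eqref{eq:LDP} at a point $\tilde\pi$, using the open sets~\eqref{eq:open}.

\emph{Step 1.}\quad Let $h>\hz(\pi)$. Some type of $\pi$ has an open neighbourhood $O$ with $\bbP(\pi_n\text{ meets }O)\le e^{hn}$ for large $n$. The classes that meet $O$ form a neighbourhood of $\tilde\pi$. So the upper bound holds with exponent $\hz(\pi)$, for every $\pi$.

\emph{Step 2.}\quad Suppose that $\pi$ does not approximately contain $\lambda$. By Lemma~\ref{lem:types}(c), $\tau$ has a compact neighbourhood $K$ disjoint from $\Sigma(\pi)$. Then $\{\tilde\kappa:\Sigma(\kappa)\cap K=\emptyset\}$ is a neighbourhood of $\tilde\pi$. By Lemma~\ref{lem:trace}, its probability decays faster than every exponential, so the rate at $\tilde\pi$ is infinite.

\emph{Step 3.}\quad It remains to prove the lower bound when $\lambda\la\pi$ and $\hz(\pi)>-\infty$. Let $W$ be an open neighbourhood of $\tilde\pi$. We give each $\tilde\kappa\notin W$ an open neighbourhood of one of two kinds.
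\begin{itemize}
\item If $\pi\la\kappa$, then Lemma~\ref{lem:strict} and Step 1 give a neighbourhood of probability $O(e^{hn})$ for some $h<\hz(\pi)$.
\item Otherwise, the type of some tuple $V$ in $\pi$ has a compact neighbourhood $K$ disjoint from $\Sigma(\kappa)$. We take the neighbourhood $\{\tilde\rho:\Sigma(\rho)\cap K=\emptyset\}$.
\end{itemize}
Finitely many of these cover the compact set $\Reps\setminus W$. Let $(V_1,K_1),\dots,(V_p,K_p)$ be the data for those of the second kind. Let $\phi$ be the type of the concatenation of $V_1,\dots,V_p$, and let $O$ be the neighbourhood of $\phi$ in which the $i$th diagonal block is required to lie in $K_i$ for each $i$. (If $p=0$, use any type of $\pi$ and any neighbourhood of it.) If $\pi_n$ meets $O$, then $\tilde\pi_n$ avoids all the chosen sets of the second kind. Hence, for some $h<\hz(\pi)$,
\[\bbP(\tilde\pi_n\in W)\ge\bbP(\pi_n\text{ meets }O)-O(e^{hn}).\]
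Proposition~\ref{prop:h0} gives $\lhz(\phi)=\hz(\phi)\ge\hz(\pi)$, so the right-hand side is at least $e^{\hz(\pi)n-o(n)}$.
\end{proof}

\subsection*{\emph{Notes and further references}}

Lemma~\ref{lem:trace} is a weak form of Voiculescu's asymptotic freeness theorem with concentration~\cite{Voi}. It is an input in~\cite{Aus25}, whereas here it follows from Theorem~\ref{thm:A}. The statements of Proposition~\ref{prop:h0} and Lemma~\ref{lem:strict}, and the plan of finishing with a finite cover, are Austin's~\cite[Secs. 9.4, 13.1 and 14.2]{Aus25}. The direct proof of~\eqref{eq:h0} replaces his three-entropy formula, and the orthogonal complement in $\kappa^\omega$ replaces his use of the theorems of Voiculescu and Hadwin.

\end{document}
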